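\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Ft{\mathbb{F}_2}
\newcommand\eps{\varepsilon}
\newcommand\AP{\mathtt{AP}}
\newcommand\Inv{\mathtt{Inv}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\tr{\operatorname{tr}}
\newcommand\nn{\mathsf{n}}
\newcommand\cF{\mathcal{F}}

\begin{document}

\title{The length of Furstenberg--Zimmer towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Furstenberg--Zimmer structure theorem resolves a measure-preserving action of an arbitrary group $\Gamma$ into a transfinite tower of compact extensions followed by a weakly mixing extension. We study the largest length $\ell(\Gamma)$ that is needed for an ergodic $\Gamma$-system. We show that the bound $\ell(\Gamma)\le|\Gamma|^+$ is attained by every infinite abelian, nilpotent or free group. For countable groups we prove that $\ell(\Gamma)$ is $0$, $1$ or $\omega_1$, which answers a question of Ibarluc\'ia and Tsankov. For uncountable groups no such restriction survives: every ordinal is the value of $\ell$ at some group. Whether some group of cardinality $\aleph_1$ has $\ell(\Gamma)=2$ is independent of ZFC.
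\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Furstenberg \cite{Fur} and Zimmer \cite{Zim1,Zim2} proved that an ergodic system is a weakly mixing extension of a transfinite tower of compact extensions. Jamneshan \cite[Theorem 1.1]{Jam} and Edeko, Haase and Kreidler \cite{EHK} established this for an arbitrary group $\Gamma$ acting on an arbitrary probability algebra $X$. Their theorem provides an ordinal $\beta$ and an increasing chain of factors $(Y_\alpha)_{\alpha\le\beta}$ such that $Y_0$ is trivial, each $Y_{\alpha+1}\to Y_\alpha$ is relatively compact, each limit stage is generated by the earlier stages, and $X\to Y_\beta$ is relatively weakly mixing. It gives no information about $\beta$. We call the least possible $\beta$ the \emph{height} $\hgt(X)$, and we call $X$ \emph{distal} if one can take $Y_\beta=X$. We ask which heights a given group can produce, and put
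\[
\ell(\Gamma)=\sup\{\hgt(X): X\text{ is an ergodic $\Gamma$-system}\}.
\]
The heights of ergodic distal $\Gamma$-systems are exactly the ordinals $\le\ell(\Gamma)$ (Proposition \ref{prop-upper}), so $\ell(\Gamma)$ contains the full answer.

Beleznay and Foreman \cite{BF} realized every countable height for $\Gamma=\Z$, and Glasner and Weiss \cite{GW} gave generic and relative versions of their result. Ibarluc\'ia and Tsankov \cite{IT} proved that $\ell(\Gamma)\le\omega_1$ for countable $\Gamma$, and noted that the bound becomes $|\Gamma|^+$ for larger groups. They also proved that $\ell(\Gamma)\le 1$ if $\Gamma$ has property (T), a result found earlier by Chifan and Peterson, and more generally if the universal ergodic distal system $\mathcal D_2(\Gamma)$ of height at most $2$ is strongly ergodic. They asked \cite[\S1]{IT} whether every countable group for which $\mathcal D_2(\Gamma)$ is not strongly ergodic realizes all countable heights. A remark in \cite[\S5]{Jam} states without proof that towers of arbitrary length exist. By the bound just mentioned, this requires the group to vary with the length.

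\subsection{Main results}

Our first result is the structure theorem with the optimal bound on the length.

\begin{theorem}[Optimal length]\label{thm-length}
Let $\Gamma$ be an infinite group.
\begin{itemize}
\item[(i)] Every $\Gamma$-system has a Furstenberg--Zimmer tower of length at most $|\Gamma|^+$.
\item[(ii)] Suppose that $\Gamma$ has a subgroup of finite index whose abelianization has cardinality $|\Gamma|$; for instance, $\Gamma$ is abelian, virtually nilpotent or free. Then every ordinal $\le|\Gamma|^+$ is the height of an ergodic distal $\Gamma$-system.
\end{itemize}
\end{theorem}

Part (i) is the bound of \cite{IT} without the ergodicity assumption, and it is easy. The new part is (ii).

A sequence $(A_n)$ in a $\Gamma$-system $(X,\mu)$ is a \emph{nontrivial asymptotically invariant sequence} if $\mu(A_n)\to p\in(0,1)$ and $\mu(A_n\triangle\gamma A_n)\to0$ for every $\gamma\in\Gamma$. An ergodic system of a countable group is strongly ergodic exactly when it has no such sequence. Let $\mathfrak b$ be the least cardinality of a subset of $\N^\N$ that is not eventually dominated by a single function. Thus $\aleph_1\le\mathfrak b\le2^{\aleph_0}$.

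\begin{theorem}[Gap theorem]\label{thm-gap}
If $|\Gamma|<\mathfrak b$, then the following are equivalent.
\begin{itemize}
\item[(i)] $\ell(\Gamma)\ge2$.
\item[(ii)] Some ergodic distal $\Gamma$-system has a nontrivial asymptotically invariant sequence.
\item[(iii)] $\ell(\Gamma)\ge\omega_1$.
\end{itemize}
In particular, a countable group has $\ell(\Gamma)=\omega_1$ if some ergodic distal $\Gamma$-system is not strongly ergodic, $\ell(\Gamma)=0$ if it has no nontrivial finite-dimensional unitary representation, and $\ell(\Gamma)=1$ in all other cases.
\end{theorem}

For countable groups, (i)$\Rightarrow$(ii) is in \cite{IT}, and (ii)$\Rightarrow$(iii) answers their question affirmatively.

These two theorems suggest that $\ell(\Gamma)$ should always be $0$, $1$ or an uncountable cardinal. This fails in the strongest possible way.

\begin{theorem}[Every ordinal occurs]\label{thm-every}
For every ordinal $\alpha$ there is a group $\Gamma_\alpha$ of cardinality at most $\max(|\alpha|,2)^{\aleph_0}$ with $\ell(\Gamma_\alpha)=\alpha$.
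\end{theorem}

Together the three theorems give the following.

\begin{corollary}\label{cor-values}
The set $\{\ell(\Gamma):|\Gamma|\le\kappa\}$ equals $\{0,1,\omega_1\}$ if $\kappa=\aleph_0$, and it consists of all ordinals $\le\kappa^+$ if $\kappa$ is infinite and $\kappa^{\aleph_0}=\kappa$. A group of cardinality $\aleph_1$ with $\ell(\Gamma)=2$ exists under the continuum hypothesis, and does not exist if $\mathfrak b>\aleph_1$.
\end{corollary}

We do not determine this set of values for the remaining cardinals $\kappa$. As the last assertion shows, it can then depend on the model of set theory.

\subsection{Technical innovations}

Theorem \ref{thm-length} is proved in Section \ref{sec-long} and Theorem \ref{thm-gap} in Section \ref{sec-gap}. We build long towers for vector spaces over $\Ft$ by an explicit recursion, and move them to other groups along ergodic cocycles. Obtaining such cocycles from asymptotically invariant sequences is an idea of Schmidt \cite{Sch1,Sch2} and Jones--Schmidt \cite{JS}; for the associated skew products compare \cite{LL}. The comparison of a cocycle with its right translates in Section \ref{sec-gap} is borrowed from Ioana \cite{Ioa}.

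The main work lies in Theorem \ref{thm-every}. The groups $\Gamma_\alpha$ are measurable iterated wreath products of $\mathrm{Alt}(5)^\N$. They come with an action of height $\alpha$, but we must bound the height of all their actions as discrete groups, with no continuity assumed. Property (T) is not available: for finite $\alpha$ the groups are locally finite. In Section \ref{sec-boolean} we show instead that distality forces a form of continuity. The proof is a gliding hump argument of the kind used for finitely additive measures by Drewnowski \cite{Dre}. It follows that a certain random closed set, modelled on the spectral sets of Tsirelson \cite{Tsi}, is finite, and then that each layer of the wreath product adds at most one to the height. Limit stages are treated in Section \ref{sec-wreath} by bounded generation and a diagonal argument. Related algebraic rigidity of infinite powers and of iterated wreath products is studied in \cite{Cor,LW}.

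\section{Preliminaries}\label{sec-prelim}

\subsection{Relatively compact extensions}

All groups are discrete. A \emph{$\Gamma$-system} is a probability algebra $(X,\mu)$ with an action of $\Gamma$ by automorphisms, and a \emph{factor} is an invariant complete subalgebra. Pointwise notation refers to the canonical model \cite[\S2]{Jam}, with $(\gamma f)(x)=f(\gamma^{-1}x)$. We write $\Inv_N(X)$ for the algebra of sets fixed by a subgroup $N$. The $L^2$-norm is $\|\cdot\|$, and the Hilbert--Schmidt norm of a matrix is $|\cdot|$.

By the Alaoglu--Birkhoff theorem, the projection $Pf$ of a vector $f$ onto the fixed space of a group of unitaries is the element of least norm in the closed convex hull of the orbit of $f$. Hence $\|f-Pf\|\le\sup_g\|gf-f\|$. Moreover, if $f$ is a unit vector with $Pf=0$, then $\|gf-f\|>1$ for some $g$.

We use the following result; see \cite[Theorem B and Part III]{EHK} and \cite[\S\S4, 6]{Jam}.

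\begin{theorem}\label{thm-AP}
For each factor $Y$ of $X$ there is a factor $\AP(X|Y)\supset Y$ whose $L^2$-space is equal to each of the following:
\begin{itemize}
\item[(i)] the closure of the union of the finitely generated invariant $L^\infty(Y)$-submodules of $L^2(X)$;
\item[(ii)] the closed span of the functions $\Psi*_Yf=\int\Psi(\cdot,x')f(x')\,d\mu_y(x')$, where $\Psi\in L^\infty(X\times_YX)$ is invariant and $f\in L^\infty(X)$.
\end{itemize}
The extension $X\to Y$ is relatively compact if and only if $\AP(X|Y)=X$, and relatively weakly mixing if and only if $\AP(X|Y)=Y$.
\end{theorem}

By (i), $\AP(X|Y)$ is monotone in both arguments. For bounded $f$ we also have
\begin{equation}\label{eq-wm}
\E(f|\AP(X|Y))=0\iff\inf_p\sum_{\gamma,\delta}p(\gamma)p(\delta)\,\|\E(\gamma f\cdot\overline{\delta f}\,|Y)\|^2=0,
\end{equation}
where $p$ runs over the finitely supported probability measures on $\Gamma$. Indeed, by (ii) the left side says that $f\otimes\bar g$ is orthogonal to the invariant functions on $X\times_YX$ for all bounded $g$. By Alaoglu--Birkhoff this means that
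\[
\inf_p\sum_{\gamma,\delta}p(\gamma)p(\delta)\int\E(\gamma f\cdot\overline{\delta f}|Y)\,\overline{\E(\gamma g\cdot\overline{\delta g}|Y)}=0.
\]
Take $g=f$ for one direction, and use Cauchy--Schwarz for the other.

\begin{definition}
A \emph{frame over $Y$} is a row vector $\theta\in L^2(X)^d$ such that $\E(\theta^*\theta|Y)=1_EI_d$ for an invariant $E\in Y$, and $\gamma\theta=\theta c_\gamma$ for all $\gamma$, where $c_\gamma\in L^\infty(Y;U(d))$ equals $I_d$ off $E$.
\end{definition}

For a frame we have
\begin{equation}\label{eq-frame}
c_{\gamma\delta}=c_\gamma\,\gamma(c_\delta),\qquad\|\gamma\theta-\delta\theta\|=\|c_\gamma-c_\delta\|.
\end{equation}
The entries of frames generate $L^2(\AP(X|Y))$ as a closed $L^\infty(Y)$-module. To see this, apply the conditional Gram--Schmidt process \cite[\S3]{Jam} to a finitely generated invariant module, and restrict to the level sets of its conditional dimension, which are invariant.

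\subsection{The canonical tower}

For a factor $Z$ put $X_0(Z)=Z$ and $X_{\alpha+1}(Z)=\AP(X|X_\alpha(Z))$, and take joins at limit ordinals. For trivial $Z$ we write $X_\alpha$.

By monotonicity, every tower $(Y_\alpha)$ as in the introduction has $Y_\alpha\subset X_\alpha$, and a factor $Y$ with $\AP(X|Y)=Y$ contains every $X_\alpha$. Thus $\hgt(X)$ is the least $\alpha$ with $X_{\alpha+1}=X_\alpha$, and $X$ is distal if and only if no proper factor $Y$ satisfies $\AP(X|Y)=Y$. Restricting a distal system along a homomorphism $\Lambda\to\Gamma$ gives a distal $\Lambda$-system of no greater height, since a tower for $\Gamma$ is also one for $\Lambda$.

\begin{lemma}\label{lem-factor}
If $W$ and $Z$ are independent factors of $X$, then $\E(f|X_\alpha(Z))=\E(f|W_\alpha)$ for all $f\in L^2(W)$ and all $\alpha$. In particular, $W_\alpha=W\cap X_\alpha$ for every factor $W$.
\end{lemma}

\begin{proof}
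The case $\alpha=0$ is independence, and limit stages follow from martingale convergence. Assume the claim for $\alpha$. We have $W_{\alpha+1}\subset X_{\alpha+1}(Z)$. If $f\in L^\infty(W)$ and $\E(f|W_{\alpha+1})=0$, then the infimum in \eqref{eq-wm} vanishes over $W_\alpha$. By the inductive hypothesis it is the same over $X_\alpha(Z)$, so $\E(f|X_{\alpha+1}(Z))=0$.
\end{proof}

Consequently factors of distal systems are distal, and height does not increase on factors (compare the appendix of \cite{IT}). Also $X_\alpha$ is distal of height $\alpha$ for every $\alpha\le\hgt(X)$.

\subsection{Ergodic systems and the upper bound}

The next lemma replaces the choice of an ergodic component.

\begin{lemma}\label{lem-ergodic}
Let $X$ be a $\Gamma$-system. For each $i$ in some index set, let $V_i\subset X$ be a complete subalgebra that is invariant and ergodic under a subgroup $\Lambda_i\le\Gamma$. Then there are an ergodic $\Gamma$-system $X'$ and an equivariant unital $*$-homomorphism $L^\infty(X)\to L^\infty(X')$ that preserves the integral on every $L^\infty(V_i)$.
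\end{lemma}

\begin{proof}
The $\Gamma$-invariant states on $L^\infty(X)$ that agree with $\mu$ on every $L^\infty(V_i)$ form a nonempty compact convex set. This set is a face of the set of all invariant states, because a $\Lambda_i$-invariant state on $L^\infty(V_i)$ that is dominated by a multiple of $\mu$ has an invariant, hence constant, density. An extreme point of the face is therefore an ergodic measure on the spectrum of $L^\infty(X)$. Let $X'$ be its probability algebra.
\end{proof}

\begin{proposition}\label{prop-upper}
Every $\Gamma$-system has height at most $\max(|\Gamma|,\aleph_0)^+$. The heights of ergodic distal $\Gamma$-systems are exactly the ordinals $\le\ell(\Gamma)$.
\end{proposition}

\begin{proof}
Put $\lambda=\max(|\Gamma|,\aleph_0)^+$ and let $\theta$ be a frame over $X_\lambda$. Since $\lambda$ is regular and uncountable, each $c_\gamma$ is measurable with respect to some $X_\alpha$ with $\alpha<\lambda$, and one $\alpha$ works for all $\gamma$. Then $\theta$ is $X_{\alpha+1}$-measurable. Hence $X_{\lambda+1}=X_\lambda$.

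Choose one ergodic system of each height that occurs, and apply Lemma \ref{lem-ergodic} to their product. The resulting ergodic system $X$ has all of them as factors, so $\hgt(X)=\ell(\Gamma)$. Its factors $X_\alpha$ realize all heights $\alpha\le\ell(\Gamma)$.
\end{proof}

\section{Towers of maximal length}\label{sec-long}

\subsection{Vector spaces over $\Ft$}

\begin{proposition}\label{prop-F2}
For every infinite cardinal $\kappa$ we have $\ell(\bigoplus_\kappa\Ft)=\kappa^+$.
\end{proposition}

\begin{proof}
We construct, for each $\alpha<\kappa^+$, an $\Ft$-vector space $G$ of dimension at most $\kappa$, an ergodic distal $G$-system $X$, and a function $\theta\colon X\to\{\pm1\}$ with $\E(\theta|X_\alpha)=0$. This suffices, since $G$ is a quotient of $\bigoplus_\kappa\Ft$ and $\hgt(X)>\alpha$. For $\alpha=0$ let $\Ft$ act on itself.

Let $\alpha>0$. For $i=(\beta,n)\in\alpha\times\N$ let $(G_i,W^i,\theta_i)$ be a copy of the solution for $\beta$. The group $G=\bigoplus_i(G_i\oplus\Ft e_i)$ acts coordinatewise on $Y=\prod_i(W^i\times\Ft)$, and this system is ergodic and distal. Let $t_i\in\{0,1\}$ be the $i$-th $\Ft$-coordinate, and put
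\[
\psi_i=\theta_i^{\,t_i},\qquad c_g=\prod_i\psi_i\cdot g\psi_i\quad(g\in G).
\]
The product is finite for each $g$, and $c$ is a cocycle with $c_{e_i}=\theta_i$. Let $X=Y\times\{\pm1\}$ be the skew product whose second coordinate $\theta$ satisfies $g\theta=c_g\theta$. It is distal.

If $u+v\theta$ is invariant with $u,v\in L^2(Y)$, then $u$ is constant and $v=\theta_i\cdot e_iv$ for all $i$. Along a sequence of distinct indices we have $e_iv\to v$ and $\int\theta_i|v|^2\to0$. Hence $v=0$, and $X$ is ergodic.

Fix $\beta<\alpha$ and distinct $i,j\in\{\beta\}\times\N$. By Lemma \ref{lem-factor},
\[
\E(\theta_i\theta_j|X_\beta(W^j))=\theta_j\,\E(\theta_i|W^i_\beta)=0.
\]
Therefore $\E(e_i\theta\cdot e_j\theta|X_\beta)=\E(\theta_i\theta_j|X_\beta)=0$. If $p$ is uniform on $m$ such elements $e_i$, the sum in \eqref{eq-wm} for $f=\theta$ over $X_\beta$ equals $1/m$. So $\E(\theta|X_{\beta+1})=0$ for all $\beta<\alpha$, and these factors generate $X_\alpha$.
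\end{proof}

\subsection{Transfer along cocycles}

Let $Z$ be a $\Gamma$-system and $G$ a group. A \emph{cocycle} is a family of countably valued measurable maps $a_\gamma\colon Z\to G$ with $a_{\gamma\delta}=a_\gamma\,\gamma(a_\delta)$. We call it \emph{full} if, for every $g$ in some generating set of $G$ and every non-null $D\in Z$, there is $\gamma$ such that $D\cap\gamma D\cap\{a_\gamma=g\}$ is non-null. For a $G$-system $W$, the $\Gamma$-system $Z\times_aW$ is the product probability algebra with the action
\[
(\gamma\Phi)(z)=a_\gamma(z)\Phi(\gamma^{-1}z),\qquad\Phi\in L^2(Z;L^2(W)).
\]

\begin{lemma}\label{lem-transfer}
Let $Z$ and $W$ be ergodic and let $a$ be full. Then $X=Z\times_aW$ is ergodic and $X_\alpha(Z)=Z\times_aW_\alpha$ for all $\alpha$. If $Z$ is distal, then $\ell(\Gamma)\ge\ell(G)$.
\end{lemma}

\begin{proof}
Let $W'$ be any $G$-system and let $\Phi\in L^2(Z;L^2(W'))$ be invariant. For $v$ in the essential range of $\Phi$, fullness applied to $D=\{\|\Phi-v\|<\eps\}$ gives $\|gv-v\|<2\eps$ for every generator $g$. So $\Phi$ takes $G$-fixed values, and then it is constant because $Z$ is ergodic. Thus the invariant functions on $Z\times_aW'$ are the $G$-invariant functions on $W'$. In particular $X$ is ergodic.

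For a factor $V$ of $W$, the relative square of $X$ over $Z\times_aV$ is $Z\times_a(W\times_VW)$. Its invariant kernels therefore come from $G$-invariant kernels $\Psi$ on $W\times_VW$, and they send $u\otimes f$ to $u\otimes(\Psi*_Vf)$. By Theorem \ref{thm-AP}(ii), $\AP(X|Z\times_aV)=Z\times_a\AP(W|V)$, and the formula follows by induction. If $Z$ and $W$ are distal, so is $X$, and $X_\alpha\subset Z\times_aW_\alpha\ne X$ for $\alpha<\hgt(W)$.
\end{proof}

\begin{lemma}\label{lem-full}
Let $\Lambda$ be countable and let $Z$ be a separable ergodic $\Lambda$-system. Suppose that $\mu(A_n)\to p\in(0,1)$ and $\sum_n\mu(A_n\triangle\gamma A_n)<\infty$ for all $\gamma\in\Lambda$. For every countable $\Ft$-vector space $G$ there are $n_1<n_2<\cdots$ and $g_j\in G$ such that
\begin{equation}\label{eq-cocycle}
a_\gamma=\sum_j1_{A_{n_j}\triangle\gamma A_{n_j}}\,g_j
\end{equation}
is a full cocycle.
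\end{lemma}

\begin{proof}
Realize $Z$ on a standard probability space. By Borel--Cantelli, the sum \eqref{eq-cocycle} is almost everywhere finite and defines a cocycle. Weak limit points of $(1_{A_n})$ are invariant, so $1_{A_n}\to p$ weakly. Fix $0<\eta<\min(p,1-p)$. Enumerate as $(D_j,g_j)$ all pairs consisting of a member of a countable dense family of non-null sets and an element of $G$. We choose the $n_j$ recursively and write $\varphi_j=\sum_{i\le j}1_{A_{n_i}}g_i$.

If $n_j$ is large, $A_{n_j}$ cuts each of the finitely many non-null sets $D_j\cap\{\varphi_{j-1}=g\}$ into two parts of relative measure greater than $\eta$. By ergodicity we can match these parts. This gives an injection $\tau_j$ from a subset of $D_j$ of measure greater than $\eta\mu(D_j)$ into $D_j$, given piecewise by finitely many elements of $\Lambda$, with $\varphi_j\circ\tau_j=\varphi_j+g_j$.

Choose the later $n_i$ so large that the set
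\[
D_j'=\{z\in\operatorname{dom}\tau_j:1_{A_{n_i}}(\tau_jz)=1_{A_{n_i}}(z)\text{ for all }i>j\}
\]
still has measure greater than $\eta\mu(D_j)$. This imposes only finitely many conditions on each $n_i$. If $z\in D'_j$ and $\tau_jz=\gamma z$, then $a_\gamma(\gamma z)=g_j$.

Given a non-null $D$ and $g\in G$, choose $j$ with $g_j=g$ and $\mu(D_j\setminus D)<\eta\mu(D_j)/2$. Then $\tau_j$ maps a non-null subset of $D_j'\cap D$ into $D$, which proves fullness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-length}]
Part (i) is in Proposition \ref{prop-upper}. For (ii) we must show $\ell(\Gamma)\ge\kappa^+$, where $\kappa=|\Gamma|$. If $\Lambda\le\Gamma$ has finite index, the usual cocycle on $\Gamma/\Lambda$ with values in $\Lambda$ is full, so $\ell(\Gamma)\ge\ell(\Lambda)$. Passing to a quotient cannot increase $\ell$. We may thus assume that $\Gamma$ is abelian. By Proposition \ref{prop-F2} and Lemma \ref{lem-transfer}, it suffices to find an ergodic distal system with a full cocycle into $\bigoplus_\kappa\Ft$.

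If $\Gamma$ is countable, embed it densely in an infinite compact metrizable abelian group $Z$. By amenability, the translation action on $Z$ has a nontrivial asymptotically invariant sequence \cite{Sch2}. Lemma \ref{lem-full} applies to a subsequence.

If $\Gamma$ is uncountable, we recall why it maps onto a direct sum of $\kappa$ nontrivial countable groups. Let $L$ be a free subgroup of maximal rank. If $|L|=\kappa$, a surjection $L\to\bigoplus_\kappa\mathbb Q$ extends to $\Gamma$. Otherwise $\Gamma/L$ is a torsion group, and the cardinalities of its uncountable primary components $T_p$ add up to $\kappa$. If $B$ is a basic subgroup of such a $T_p$, then one of $T_p/pT_p\cong B/pB$ and $T_p/B$ is a direct sum of $|T_p|$ cyclic or Pr\"ufer groups.

After grouping the summands, we may assume that $\Gamma=\bigoplus_{i<\kappa}\Lambda_i$ with each $\Lambda_i$ countably infinite. By the countable case, each $\Lambda_i$ has an ergodic compact system $Z^i$ with a full cocycle $a^i$ into $\Ft$. The system $\prod_iZ^i$ is ergodic and compact, and $a_\gamma=(a^i_{\gamma_i})_i$ is a cocycle into $\bigoplus_\kappa\Ft$. To check fullness for the $i$-th basis vector, apply fullness of $a^i$ to the sections of $D$ in the direction of $Z^i$. Since $\Lambda_i$ is countable, a single $\gamma\in\Lambda_i$ works for a non-null set of sections.

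Finally, an infinite nilpotent group has the cardinality of its abelianization, because its lower central quotients are images of tensor powers of the abelianization.
\end{proof}

\section{The gap theorem}\label{sec-gap}

We need a standard fact about compact groups.

\begin{lemma}\label{lem-lift}
If $L_0$ is a closed normal subgroup of a compact group $L$, then every sequence tending to $1$ in $L/L_0$ lifts to a sequence tending to $1$ in $L$.
\end{lemma}

\begin{proof}
Consider lifts $(k_nL')$ tending to $1$ in $L/L'$, where $L'\le L_0$ is closed and normal in $L$. By compactness and Zorn's lemma there is a minimal one with respect to inclusion. If $L'\neq1$, take a finite-dimensional representation $\rho$ of $L$ that is nontrivial on $L'$. We can choose the representatives $k_n$ so that $\rho(k_n)\to1$. Then $k_n\to1$ in $L/(L'\cap\ker\rho)$, contradicting minimality.
\end{proof}

\begin{proposition}\label{prop-ai}
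Every group with $\ell(\Gamma)\ge2$ has an ergodic distal system of height at most $2$ with a nontrivial asymptotically invariant sequence.
\end{proposition}

\begin{proof}
Let $L$ be the Bohr compactification of $\Gamma$, with the left translation action. By Lemma \ref{lem-ergodic} there is an ergodic $X$ of height at least $2$ that has $L$ as a factor. Then $X_1=L$. Indeed, if $\gamma\theta=\theta\rho(\gamma)$ for a finite-dimensional unitary representation $\rho$, then $\theta\rho(x)$ is invariant, hence constant, where $x$ is the coordinate in $L$.

So there is a frame $\theta$ over $L$ that is not $X_1$-measurable. Its orbit is not precompact, and by \eqref{eq-frame} neither is $\{c_\gamma\}\subset L^2(L;M_d(\mathbb C))$. Choose a countable non-precompact subfamily. It factors through a metrizable quotient of $L$. The Kolmogorov--Riesz criterion on that quotient and Lemma \ref{lem-lift} give $\delta>0$ and $k_n\to1$ in $L$ such that the cocycles $c^{(n)}_\gamma(x)=c_\gamma(xk_n)$ satisfy
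\[
\sup_\gamma\|c^{(n)}_\gamma-c_\gamma\|\ge\delta\quad(n\ge1),\qquad\lim_n\|c^{(n)}_\gamma-c_\gamma\|=0\quad(\gamma\in\Gamma).
\]
Put $c^{(0)}=c$. Form the skew product of $L$ with $\prod_{n\ge0}U(d)$ by these cocycles, and apply Lemma \ref{lem-ergodic} to its factor $L$. We get an ergodic extension of $L$ with $U(d)$-valued functions $u_n$ such that $\gamma u_n=u_nc^{(n)}_\gamma$. The factor $Z$ generated by $L$ and the $u_n$ is relatively compact over $L$.

The functions $w_n=u_nu_0^*$ satisfy $\|\gamma w_n-w_n\|=\|c_\gamma^{(n)}-c_\gamma\|$. They are thus asymptotically invariant, and $\|w_n-\int w_n\|\ge\delta/2$. Taking real or imaginary parts of entries, we obtain asymptotically invariant $f_n\colon Z\to[-1,1]$ with variances bounded below. Along a subsequence their laws converge to a measure $\nu$ that is not a point mass. Choose $t$ with $\nu(\{t\})=0$ and $0<\nu((t,1])<1$, and put $A_n=\{f_n>t\}$. Then $\mu(A_n)\to\nu((t,1])$, and $\limsup_n\mu(A_n\triangle\gamma A_n)\le\nu([t-\eps,t+\eps])$ for all $\eps>0$.
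\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
The implication (iii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(ii) is Proposition \ref{prop-ai}. Assume (ii), witnessed by $Z$ and $(A_n)$. For each $\gamma$ let $m_\gamma(j)$ be such that $\mu(A_n\triangle\gamma A_n)<2^{-j}$ for all $n\ge m_\gamma(j)$. Since $|\Gamma|<\mathfrak b$, one increasing sequence eventually dominates every $m_\gamma$. Passing to that subsequence, we have $\sum_n\mu(A_n\triangle\gamma A_n)<\infty$ for all $\gamma\in\Gamma$.

There are a countable subgroup $\Lambda\le\Gamma$ and a separable $\Lambda$-invariant complete subalgebra $Z'\subset Z$, containing all $A_n$, on which $\Lambda$ is ergodic. To construct them, start with the algebra generated by the $A_n$ and alternate two steps countably often. First add countably many group elements that witness the Alaoglu--Birkhoff theorem for the sets chosen so far. Then close the algebra under the group generated so far.

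Apply Lemma \ref{lem-full} to $\Lambda$, $Z'$ and $G=\bigoplus_\N\Ft$. Formula \eqref{eq-cocycle} defines a cocycle $a$ for the whole of $\Gamma$ on $Z$, whose restriction to $\Lambda$ is full on $Z'$. Let $W$ be an ergodic distal $G$-system of height $\omega_1$. By Lemma \ref{lem-transfer}, the $\Lambda$-system $V=Z'\times_aW$ is ergodic, and $V_\alpha\subset Z'\times_aW_\alpha\neq V$ for all $\alpha<\omega_1$.

Apply Lemma \ref{lem-ergodic} to $Z\times_aW$, with the subalgebra $Z$ for the group $\Gamma$ and the subalgebra $V$ for the group $\Lambda$. We obtain an ergodic $\Gamma$-system containing copies of $Z$ and $V$, in which
\[
\gamma f=\sum_{g\in G}1_{\{a_\gamma=g\}}\,gf\qquad(\gamma\in\Gamma,\ f\in L^2(W)).
\]
Hence the algebras $Z\vee W_\alpha$ are $\Gamma$-factors, and each $Z\vee W_{\alpha+1}$ is relatively compact over $Z\vee W_\alpha$. So $X=Z\vee W$ is an ergodic distal $\Gamma$-system. Its restriction to $\Lambda$ is distal of height at most $\hgt(X)$, and so is the factor $V$ of that restriction. Therefore $\hgt(X)\ge\omega_1$.

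The last assertion follows from Proposition \ref{prop-upper} and the fact that $X_1$ is spanned by finite-dimensional representations. The Bohr compactification shows that $\ell(\Gamma)\geq 1$ as soon as a nontrivial one exists.
\end{proof}

\section{Boolean powers}\label{sec-boolean}

From now on $F=\mathrm{Alt}(5)$ and $K=F^\N$.

\subsection{Distal actions of $K$}

\begin{proposition}\label{prop-exhaust}
In every distal $K$-system, ergodic or not, each sequence of elements of $K$ with pairwise disjoint supports tends strongly to the identity.
\end{proposition}

\begin{proof}
The sets $D\in X$ with $\mu(D\triangle g_nD)\to0$ for all such sequences $(g_n)$ form a factor $Y$, because conjugation preserves supports. A function $f\in L^2(X)$ belongs to $L^2(Y)$ if and only if $g_nf\to f$ for all such sequences; for the converse direction, compose $f$ with Lipschitz functions. By distality it suffices to show that every frame $\theta$ over $Y$ is $Y$-measurable.

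Suppose that $\theta$ is not. Every element of $K$ is a product of at most $60$ disjointly supported elements that are constant on their supports. So there are $\delta>0$, disjoint nonempty sets $a_n\subset\N$, and elements $s_n\in F_n$ with $\|c_{s_n}-1\|\ge\delta$, where $F_n\cong F$ consists of the elements that are constant on $a_n$ and trivial elsewhere. Fix $r$ with $r\delta^2>4d^3+1$ and put $H_n=F_{rn+1}\times\dots\times F_{rn+r}$. Define
\[
\chi(g)=\tr c_g\in L^\infty(Y),\qquad\Delta(h,g)=\|h\chi(g)-\chi(hgh^{-1})\|.
\]

\emph{Step 1: for fixed $h\in K$ we have $\max_{g\in H_n}\Delta(h,g)\to0$.} With $g'=hgh^{-1}$, the cocycle identity gives $h(c_g)=c_h^{-1}c_{g'}\,g'(c_h)$. Taking traces, $\Delta(h,g)\le\sqrt d\,\|g'(c_h)-c_h\|$. This tends to $0$, because $c_h$ is $Y$-measurable and the groups $hH_nh^{-1}$ have disjoint supports.

\emph{Step 2: $\max_{g,h\in H_n}\Delta(h,g)\to0$.} Otherwise there are $\eta>0$ and $g_n,h_n\in H_n$ with $\Delta(h_n,g_n)>\eta$ for all $n$ in an infinite set $J_0$. We choose infinite sets $J_0\supset J_1\supset\cdots$ and indices $n_j\in J_{j-1}$ with $n_j<\min J_j$, such that
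\[
\|w\chi(g_{n_j})-\chi(g_{n_j})\|<\eta/4
\]
both for $w=h_{n_1}\cdots h_{n_{j-1}}$ and for all $w\in\prod_{n\in J_j}H_n$. The first condition holds for large $n_j$ by Step 1. For the second, split $\{n\in J_{j-1}:n>n_j\}$ into infinitely many infinite sets. Since $\chi(g_{n_j})$ is $Y$-measurable, all but finitely many of them can serve as $J_j$.

Let $h=\prod_jh_{n_j}\in K$. Then $hg_{n_j}h^{-1}=h_{n_j}g_{n_j}h_{n_j}^{-1}$ and $\|h\chi(g_{n_j})-h_{n_j}\chi(g_{n_j})\|<\eta/2$. So $\Delta(h,g_{n_j})>\eta/2$ for all $j$, contradicting Step 1.

\emph{Step 3: a dimension count.} For a map $u\colon F^r\to U(d)$ put
\[
\Phi(u)=\sum_{x,y,k\in F^r}|\tr(u_{xk}^*u_{yk})-\tr(u_x^*u_y)|,\qquad\Theta(u)=\sum_{i=1}^r\max_{s\in F^{(i)}}|u_s-u_1|^2,
\]
where $F^{(i)}$ is the $i$-th factor. If $\Phi(u)=0$, then $u_x\mapsto u_{xk^{-1}}$ defines a unitary representation of $F^r$ on the span of the $u_x$, which has dimension at most $d^2$. An irreducible representation that is nontrivial on $j$ factors has dimension at least $2^j$. So at most $d^2$ factors act nontrivially, and $\Theta(u)\le4d^3$. By compactness there is a constant $C$ such that $\Theta\le4d^3+1+C\Phi$ for all $u$.

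Apply this pointwise to $u=(c_x)_{x\in H_n}$ and integrate. Since $\tr(c_x^*c_y)=x\chi(x^{-1}y)$, the term of $\Phi$ indexed by $x,y,k$ has $L^2$-norm $\Delta(k,k^{-1}x^{-1}yk)$. Step 2 now gives $r\delta^2\le4d^3+1+o(1)$, a contradiction.
\end{proof}

\subsection{One layer adds one to the height}

For a Boolean algebra $B$, the \emph{Boolean power} $F[B]$ is the directed union of the groups $F^\pi$ over the finite partitions $\pi$ of unity in $B$. It is locally finite. For $N=F[B]$ and $a\in B$, let $N_a$ be the normal subgroup of elements supported in $a$. All partitions in this section are finite.

\begin{proposition}\label{prop-layer}
Let $B$ be $\sigma$-complete and let $N=F[B]$ be a normal subgroup of $\Gamma$. Suppose that $\Gamma$ acts on $B$, that $N$ acts trivially on $B$, and that $\gamma N_a\gamma^{-1}=N_{\gamma a}$. Then every ergodic distal $\Gamma$-system $X$ is relatively compact over $\Omega=\Inv_N(X)$.
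\end{proposition}

\begin{proof}
Let $P_a$ be the conditional expectation onto $\Inv_{N_a}(X)$, and let $Q_a=1-P_a$. These projections commute with $N$ and with $L^\infty(\Omega)$, and they lie in the von Neumann algebra generated by $N$. So together with $L^\infty(\Omega)$ they generate an abelian von Neumann algebra $\mathcal A$, whose elements we treat as functions on a measure space. We have $Q_0=0$ and $Q_{a\vee b}=Q_a\vee Q_b$. One may think of $Q_a$ as the event that a random closed subset of the Stone space of $B$ meets $a$.

If $a_1,a_2,\dots$ are disjoint, then
\begin{equation}\label{eq-Q}
Q_{a_j}\to0\quad\text{strongly}.
\end{equation}
Indeed, by $\sigma$-completeness any sequence $g_j\in N_{a_j}$ is the image of a disjointly supported sequence under a homomorphism $K\to N$. Hence $g_j\to1$ by Proposition \ref{prop-exhaust}, and \eqref{eq-Q} follows from Alaoglu--Birkhoff.

\emph{Step 1: the random set is finite.} For a partition $\pi$ of $a$ put $\nn_\pi=\sum_{b\in\pi}Q_b$. This increases under refinement. Let $\nn(a)$ be the lattice supremum, with values in $[0,\infty]$. It is finitely additive in $a$. We claim that $\nn:=\nn(1)$ is finite almost everywhere.

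Put $U_a=\{\nn(a)=\infty\}$, so that $U_{a\vee b}=U_a\vee U_b$. Suppose that $U_1\ne0$, and let $\mathbb P$ be the state on $\mathcal A$ given by a unit vector in the range of $U_1$. Let $b\in B$ satisfy $\mathbb P(U_b)>1/2$. Choose a small $p>0$, then a large $m$, and then a partition $\pi$ of $b$, such that
\[
\bigl(1-p-(1-p)^m\bigr)\,\mathbb P(U_b\wedge\{\nn_\pi\ge m\})>1/2.
\]
Select each cell of $\pi$ independently with probability $p$, and let $a$ be the join of the selected cells. At a point of $U_b\wedge\{\nn_\pi\ge m\}$, the event $Q_a$ fails with probability at most $(1-p)^m$. The event $U_{b\setminus a}$ fails with probability at most $p$, since $U_e$ holds for some cell $e$. So some $a\le b$ satisfies $\mathbb P(Q_a\wedge U_{b\setminus a})>1/2$. Starting from $b=1$ and repeating this with $b\setminus a$, we obtain disjoint $a_j$ with $\mathbb P(Q_{a_j})>1/2$. This contradicts \eqref{eq-Q}.

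Let $\widetilde B$ be the Boolean algebra of $\Omega$-measurable simple functions $b=\sum_i1_{E_i}a_i$ with values in $B$. Put $P_b=\sum_i1_{E_i}P_{a_i}$ and $Q_b=1-P_b$. Each $P_b\in\mathcal A$ is again a conditional expectation, and $P_{b\vee e}=P_bP_e$. For disjoint $b_j\in\widetilde B$, each finite sum $\sum_jQ_{b_j}$ is at most $\nn$. Hence \eqref{eq-Q} also holds in $\widetilde B$.

\emph{Step 2: invariant finite sets give compact extensions.} An \emph{invariant finite set} is a $\Gamma$-equivariant map $s\colon B\to\Omega$ with $s(0)=0$ and $s(a\vee b)=s(a)\vee s(b)$, for which there is $k\in\N$ such that $\sum_{a\in\pi}1_{s(a)}\le k$ for all partitions $\pi$ of $1$. Let $I_s\subset\widetilde B$ be the invariant ideal of those $\sum_i1_{E_i}a_i$ with $E_i\wedge s(a_i)=0$ for all $i$. If $s,t$ are invariant finite sets, then so is $s\vee t$, and $I_{s\vee t}=I_s\cap I_t$. The projection $\inf_{e\in I_s}P_e$ is the conditional expectation onto a factor $X^s\supset\Omega$.

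We claim that $X^s\subset\AP(X|\Omega)$. Let $f\ge0$ be bounded and $X^s$-measurable, and let $\pi$ be a partition of $1$. If $E$ is an atom of the algebra generated by the sets $s(a)$, $a\in\pi$, then $1_Ef$ is fixed by $N_a$ for all but at most $k$ cells $a$. So the average of $f$ over $F^\pi$ is at least $60^{-k}f$. In the limit over $\pi$ we get the Pimsner--Popa type inequality
\[
f\le60^k\,\E(f|\Omega),
\]
which extends to unbounded $f$ by monotone convergence.

Let $f_1,\dots,f_m\in L^2(X^s)$ be conditionally orthogonal over $\Omega$, with $\E(|f_i|^2|\Omega)$ indicator functions. Applying the inequality to $|\sum_iz_if_i|^2$ for a countable dense set of unit vectors $z\in\mathbb C^m$ gives $\sum_i|f_i|^2\le60^k$. Hence at most $60^k$ of the indicators are nonzero at any point. The conditional Gram--Schmidt process, with supports chosen maximal at each step, therefore stops after at most $60^k$ steps. The $L^\infty(\Omega)$-span of the resulting basis consists of all functions in $L^2(X^s)$ of bounded conditional norm. It is thus invariant and dense, which proves the claim.

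Let $Y$ be the join of all the $X^s$. By distality, it remains to show that every frame $\theta$ over $Y$ is $Y$-measurable.

\emph{Step 3: a frame determines an invariant finite set.} For $b\in\widetilde B$ define
\[
P_{b,s}=\inf_{e\in I_s}P_{b\wedge e},\qquad P'_b=\sup_sP_{b,s},\qquad Q'_b=1-P'_b.
\]
Each $P_{b,s}$ is a conditional expectation onto an algebra containing $X^s$, and it increases with $s$. So $P'_b\in\mathcal A$ is a conditional expectation onto an algebra containing $Y$, and in particular it is $L^\infty(Y)$-linear. Passing to the monotone limits, we see that
\[
Q'_b\le Q_b,\qquad Q'_{b\vee e}=Q'_b\vee Q'_e,\qquad\gamma Q'_b\gamma^{-1}=Q'_{\gamma b},\qquad Q'_{\sum1_{E_i}a_i}=\sum_i1_{E_i}Q'_{a_i}.
\]

By ergodicity we may assume that $\E(\theta^*\theta|Y)=I_d$. The module $M=\theta L^2(Y)^d$ is closed and invariant under $N$ and $L^\infty(\Omega)$, hence under $\mathcal A$. So for $a\in B$ the operator $Q'_a$ acts on $M$ as a projection $q_a\in M_d(L^\infty(Y))$, and $q_{\gamma a}=c_\gamma\,\gamma(q_a)\,c_\gamma^{-1}$. The map $t(a)=\{q_a\ne0\}$ is therefore equivariant, and it preserves $0$ and joins. It takes values in $\Omega$, because $N$ acts trivially on $B$.

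The lattice supremum of $\sum_{a\in\pi}1_{t(a)}$ over all partitions $\pi$ is invariant, hence constant. Suppose it is infinite. Then for every $m$ there is $\pi$ with $\tr\sum_{a\in\pi}q_a\ge dm$ on a set of measure at least $1/2$. On that set $\sum_aq_a$ has an eigenvalue at least $m$. Since $\sum_aQ_a'\le\nn$, it follows that
\[
\|1_{\{\nn\ge m\}}\theta\|^2\ge\int\tr1_{[m,\infty)}\Bigl(\sum_{a\in\pi}q_a\Bigr)\ge\frac12
\]
for all $m$, contradicting Step 1. So $t$ is an invariant finite set. By construction, $Q'_bM=0$ for all $b\in I_t$.

\emph{Step 4: conclusion.} Let $f$ be an entry of $\theta$ and let $\eps>0$. By \eqref{eq-Q} for $\widetilde B$, there is $b\in I_t$ such that $\|Q_ef\|\le\eps$ for all $e\in I_t$ disjoint from $b$. Since $P'_bf=f$, there is $s$ such that $\|Q_{b\wedge e}f\|\le\eps$ for all $e\in I_s$. For $e\in I_{s\vee t}$ we get
\[
\|Q_ef\|\le\|Q_{e\wedge b}f\|+\|Q_{e\setminus b}f\|\le2\eps.
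\]
Thus $f$ lies within $2\eps$ of $L^2(X^{s\vee t})$, and so $f\in L^2(Y)$.
\end{proof}

\section{Groups of prescribed height}\label{sec-wreath}

\subsection{The groups}

Give $K^\alpha$ the product $\sigma$-algebra and Haar measure. For $\beta\le\alpha$ let $\cF_\beta$ be the probability algebra generated by the coordinates $x_\xi$ with $\xi<\beta$.

\begin{definition}
The group $\Gamma_\alpha$ consists of the maps
\[
(x_\beta)_{\beta<\alpha}\mapsto\bigl(\phi_\beta(x|_\beta)\,x_\beta\bigr)_{\beta<\alpha},
\]
where each $\phi_\beta\colon K^\beta\to K$ is measurable and taken modulo null sets, and $\phi_\beta=1$ for all but countably many $\beta$. Such a map \emph{changes} the coordinate $\beta$ if $\phi_\beta\ne1$.
\end{definition}

By transfinite induction, these maps preserve the measure and have inverses of the same form. Each is specified by countably many Borel functions of countably many coordinates, so $|\Gamma_\alpha|\le\max(|\alpha|,2)^{\aleph_0}$.

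Let $R_\beta$ be the normal subgroup of elements that change no coordinate below $\beta$. Then $\Gamma_\alpha/R_\beta=\Gamma_\beta$. Moreover $\Gamma_{\beta+1}=F[B_\beta]\rtimes\Gamma_\beta$, where $B_\beta$ is the measure algebra of $K^\beta\times\N$. So Proposition \ref{prop-layer} applies to $\Gamma_{\beta+1}$.

For $A\in\cF_\beta$ and $g\in R_\beta$, let $g|_A$ be equal to $g$ on $A$ and to the identity elsewhere. This defines a homomorphism from $R_\beta$ onto a subgroup $R_\beta[A]$. Elements of $R_\beta$ can be glued along countable partitions in $\cF_\beta$. Let $F_\beta\le R_\beta$ be the copy of $F$ that acts by constant left translations on the first entry $x_\beta(1)$ of $x_\beta$, and let $F_\beta[A]$ be its restriction to $A$.

\begin{lemma}\label{lem-model}
The $\Gamma_\alpha$-system $X=\cF_\alpha$ is ergodic, and $X_\beta=\cF_\beta$ for $\beta\le\alpha$.
\end{lemma}

\begin{proof}
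The finitely supported constant translations already act ergodically. By the Peter--Weyl theorem, $\cF_{\beta+1}\subset\AP(X|\cF_\beta)$. Conversely, let $\Psi(x,x')$ be invariant on $X\times_{\cF_\beta}X$, and let $\xi>\beta$ and $k\in K$. For a clopen $U\subset K$, consider the element that multiplies $x_\xi$ by $k$ when $x_\beta\in U$. On the set $\{x_\beta\in U,\ x'_\beta\notin U\}$ it translates $x_\xi$ and leaves $x'$ fixed. Countably many such sets cover almost everything, since $K$ has no atoms. So $\Psi$ does not depend on $x_\xi$ for any $\xi>\beta$. Theorem \ref{thm-AP}(ii) gives $\AP(X|\cF_\beta)=\cF_{\beta+1}$.
\end{proof}

\subsection{Bounded generation}

We write $[a,b]=aba^{-1}b^{-1}$. For commutators in finite wreath products, compare Nikolov \cite{Nik}.

\begin{lemma}\label{lem-comm}
If $\beta+\omega\le\alpha$ and $A\in\cF_\beta$, then every element of $R_\beta[A]$ is a product of three commutators in $R_\beta[A]$.
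\end{lemma}

\begin{proof}
We first record a lifting property. Let a finite group $H$ act on a finite set $O$, and let $a,b\in H$ and $\phi\in F^O$. Then $\phi[a,b]$ is the commutator of lifts of $a$ and $b$ to $F^O\rtimes H$.

To see this, let $\Sigma$ be a one-holed torus, based at a boundary point. The action of $a,b$ on $O$ defines a finite covering $\widetilde\Sigma\to\Sigma$ with fibre $O$. Pairs of lifts correspond to principal $F$-coverings of $\widetilde\Sigma$ trivialized over $O$, and $\phi[a,b]$ prescribes such a covering over $\partial\widetilde\Sigma$. Every component of $\widetilde\Sigma$ has positive genus, by the Riemann--Hurwitz formula. Its fundamental group thus has a presentation with the single relation $\prod_i[x_i,y_i]=\prod_jz_j$, where the $z_j$ are the boundary loops and the left side is not empty. Since every element of $F$ is a commutator, the prescribed covering extends to $\widetilde\Sigma$.

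Now let $g\in R_\beta[A]$. The groups $R_\beta[A]/R_{\beta+n}[A]$, $n<\omega$, are iterated split extensions of Boolean powers of $F$, so they are locally finite. The lifting property applies at each stage, with $O$ the set of atoms of a suitable finite invariant subalgebra. We obtain compatible expressions of the images of $g$ as commutators. In the limit we get $a,b\in R_\beta[A]$ with $g[a,b]^{-1}\in R_{\beta+\omega}[A]$. It remains to write any $g\in R_{\beta+\omega}[A]$ as a product of two commutators.

Fix an involution $s\in F$ and a map $\epsilon\colon F\to\{0,1\}$ with $\epsilon(sy)=1-\epsilon(y)$. For $i=1,2$ define the $2$-adic integer $z_i(x)=\sum_{n\ge0}\epsilon(x_{\beta+n}(i))2^n$. Let $t_i\in R_\beta[A]$ be the odometer that, on $A$, multiplies $x_{\beta+n}(i)$ by $s$ exactly when the first $n$ digits of $z_i$ are all $1$. On $A$ it adds $1$ to $z_i$ and fixes $z_{3-i}$. With $v$ the $2$-adic valuation, put
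\[
D_1=A\cap\{v(z_1)<v(z_2)\},\qquad D_2=A\setminus D_1,\qquad\sigma=t_i\text{ on }D_i.
\]
The quantity $m=\max(v(z_1),v(z_2))$ is finite almost everywhere and does not decrease under $\sigma$. Along a $\sigma$-path ending at $x$, each $z_i$ therefore runs through consecutive values that avoid the multiples of $2^{m(x)+1}$. So the path has length less than $2^{m(x)+2}$. Hence the depth $d(x)=\max\{n:x\in\sigma^n(A)\}$ is finite almost everywhere. It is $\cF_{\beta+\omega}$-measurable, and $d(\sigma x)>d(x)$.

We solve for $u\in R_{\beta+\omega}[A]$ the equation
\[
u=g\cdot t_2u_2t_2^{-1}\cdot t_1u_1t_1^{-1},\qquad\text{where }u_i=u|_{D_i}.
\]
The restriction of the right side to $\{d=n\}$ involves only $u|_{\{d<n\}}$. So $u$ can be defined by recursion on $n$ and gluing. Since $u=u_2u_1$, we obtain $g=u_2[u_1,t_1]u_2^{-1}\cdot[u_2,t_2]$.
\end{proof}

\begin{lemma}\label{lem-bounded}
If $\beta+\omega\le\alpha$ and $A\in\cF_\beta$, then every element of $R_{\beta+1}[A]$ is a product of at most $720$ elements $usu^{-1}$ with $s\in F_\beta[A]$ and $u\in R_{\beta+1}[A]$.
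\end{lemma}

\begin{proof}
Split $A$ into $60$ pieces according to the value of $x_\beta(1)$. By Lemma \ref{lem-comm}, the given element is a product of $180$ commutators $[a,b]$, in each of which $a,b\in R_{\beta+1}[A']$ for one piece $A'$. We use the classical double commutator identity. For $1\ne t\in F_\beta[A]$, the element $ta^{-1}t^{-1}$ is supported on another piece, so it commutes with $a$ and $b$. Thus
\[
[a,b]=[[a,t],b]=(ata^{-1})\,t^{-1}\,(btb^{-1})\,\bigl((ba)t^{-1}(ba)^{-1}\bigr).\qedhere
\]
\end{proof}

\subsection{Limit stages}

\begin{proposition}\label{prop-limit}
If $\lambda$ is a limit ordinal, then every distal $\Gamma_\lambda$-system $X$ is generated by the factors $\Inv_{R_\beta}(X)$, $\beta<\lambda$.
\end{proposition}

\begin{proof}
Let $\mathcal H\subset L^2(X)$ be the orthogonal complement of all vectors that are fixed by some $R_\beta$ with $\beta<\lambda$. It is invariant, and we must show that it is zero. We say that $g$ \emph{moves $f$ by} $\|gf-f\|$.

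For $\beta<\lambda$ and a finite set $S\subset\beta$, put $H_S=\prod_{\xi\in S}F_\xi$, and let $C^S_\beta$ be the centralizer of $H_S$ in $R_\beta$. The group $H_S$ permutes simply transitively the \emph{cells} determined by the values $(x_\xi(1))_{\xi\in S}$. Hence for each cell $A$, restriction to $A$ is an isomorphism $C_\beta^S\to R_\beta[A]$. For $\xi\ge\beta$ it maps $F_\xi$ onto $F_\xi[A]$ and $C^S_\xi$ onto $R_\xi[A]$.

\emph{Step 1: $C_\beta^S$ fixes no unit vector $f\in\mathcal H$.} Suppose that it does. Apply Proposition \ref{prop-exhaust} to the subgroups $\prod_{n<\omega}F_{\beta+n}[A]\cong K$. We find $\xi=\beta+n$ such that, for every cell $A$, each $s\in F_\xi[A]$ moves $f$ by less than $1/(720|H_S|)$.

For $u\in R_{\xi+1}[A]$, let $\tilde u\in C_\beta^S$ be its extension. Then $usu^{-1}=\tilde us\tilde u^{-1}$ and $\tilde uf=f$, so $usu^{-1}$ moves $f$ by the same amount as $s$. By Lemma \ref{lem-bounded}, every element of $R_{\xi+1}=\prod_AR_{\xi+1}[A]$ moves $f$ by less than $1$. This is impossible for $f\in\mathcal H$.

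\emph{Step 2: the diagonal argument.} Suppose that $f\in\mathcal H$ is a unit vector. We construct ordinals $\beta_1<\beta_2<\dots<\lambda$ and elements
\[
s_j\in F_{\beta_j},\qquad u_j\in C^{S_j}_{\beta_j+1},\qquad\text{where }S_j=\{\beta_1,\dots,\beta_{j-1}\},
\]
such that, with $v_0=1$ and $v_j=u_1\cdots u_j$, the element $v_js_jv_j^{-1}$ moves $f$ by more than $1/720$.

At stage $j$ choose $\beta_j$ above the earlier ones. If $\lambda$ has countable cofinality, make these choices cofinal in $\lambda$. Otherwise choose $\beta_j$ above all coordinates changed by $u_1,\dots,u_{j-1}$. By Step 1, some element of $C^{S_j}_{\beta_j+1}$ moves $v_{j-1}^{-1}f$ by more than $1$. By Lemma \ref{lem-bounded} and the restriction isomorphism, this element is a product of at most $720$ elements $usu^{-1}$ with $s\in F_{\beta_j}$ and $u\in C^{S_j}_{\beta_j+1}$. One of them moves $v_{j-1}^{-1}f$ by more than $1/720$, and it provides $s_j$ and $u_j$.

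Put $\beta_\infty=\sup_j\beta_j$. In both cases, every $u_j$ changes only coordinates below $\beta_\infty$. Also $v_i\equiv v_j$ modulo $R_{\beta_j}$ for $i\ge j$. So there is $v\in\Gamma_\lambda$ that changes only coordinates below $\beta_\infty$ and satisfies $v\equiv v_j$ modulo $R_{\beta_j}$ for all $j$.

For $i>j$, the element $v_j^{-1}v_i$ commutes with $s_j$. Hence $[v_j^{-1}v,s_j]$ lies in every $R_{\beta_i}$. It changes only coordinates below $\beta_\infty$, so it is trivial. Thus $vs_jv^{-1}=v_js_jv_j^{-1}$, and every $s_j$ moves $v^{-1}f$ by more than $1/720$. This contradicts Proposition \ref{prop-exhaust} for the subgroup $\prod_jF_{\beta_j}\cong K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-every}]
Lemma \ref{lem-model} gives $\ell(\Gamma_\alpha)\ge\alpha$. Conversely, let $X$ be an ergodic distal $\Gamma_\alpha$-system, and put $Y_\beta=\Inv_{R_\beta}(X)$ for $\beta\le\alpha$. Then $Y_0$ is trivial and $Y_\alpha=X$. By Lemma \ref{lem-factor}, each $Y_\beta$ is an ergodic distal $\Gamma_\beta$-system. Proposition \ref{prop-layer} shows that $Y_{\beta+1}\to Y_\beta$ is relatively compact. Proposition \ref{prop-limit} shows that each limit stage is generated by the earlier ones. Hence $\hgt(X)\le\alpha$, and $\ell(\Gamma_\alpha)=\alpha$ by Proposition \ref{prop-upper}.
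\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-values}]
The values $0$, $1$ and $\omega_1$ are attained by the trivial group, $\Ft$ and $\Z$. By Theorem \ref{thm-gap}, a countable group has no other value. If $\kappa^{\aleph_0}=\kappa$, then $|\Gamma_\alpha|\le\kappa$ for all $\alpha<\kappa^+$, and Theorem \ref{thm-length} supplies both the value $\kappa^+$ and the upper bound. Under the continuum hypothesis $|\Gamma_2|=\aleph_1$. If $\mathfrak b>\aleph_1$, as happens under Martin's axiom together with $2^{\aleph_0}>\aleph_1$, then Theorem \ref{thm-gap} excludes the value $2$ for groups of cardinality $\aleph_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} F. Beleznay and M. Foreman, \emph{The complexity of the collection of measure-distal transformations}, Ergodic Theory Dynam. Systems 16 (1996).

\bibitem{Cor} Y. de Cornulier, \emph{Strongly bounded groups and infinite powers of finite groups}, Comm. Algebra 34 (2006).

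\bibitem{Dre} L. Drewnowski, \emph{Equivalence of Brooks--Jewett, Vitali--Hahn--Saks and Nikodym theorems}, Bull. Acad. Polon. Sci. 20 (1972).

\bibitem{EHK} N. Edeko, M. Haase and H. Kreidler, \emph{A decomposition theorem for unitary group representations on Kaplansky--Hilbert modules and the Furstenberg--Zimmer structure theorem}, arXiv:2104.04865.

\bibitem{Fur} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. 31 (1977).

\bibitem{GW} E. Glasner and B. Weiss, \emph{A generic distal tower of arbitrary countable height over an arbitrary infinite ergodic system}, arXiv:2005.06780.

\bibitem{IT} T. Ibarluc\'ia and T. Tsankov, \emph{A model-theoretic approach to rigidity of strongly ergodic, distal actions}, arXiv:1808.00341.

\bibitem{Ioa} A. Ioana, \emph{Cocycle superrigidity for profinite actions of property (T) groups}, Duke Math. J. 157 (2011).

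\bibitem{Jam} A. Jamneshan, \emph{An uncountable Furstenberg--Zimmer structure theory}, arXiv:2103.17167.

\bibitem{JS} V. F. R. Jones and K. Schmidt, \emph{Asymptotically invariant sequences and approximate finiteness}, Amer. J. Math. 109 (1987).

\bibitem{LW} F. Le Ma\^itre and P. Wesolek, \emph{On strongly just infinite profinite branch groups}, J. Group Theory 20 (2017).

\bibitem{LL} M. Lema\'nczyk and E. Lesigne, \emph{Ergodicity of Rokhlin cocycles}, J. Analyse Math. 85 (2001).

\bibitem{Nik} N. Nikolov, \emph{On the commutator width of perfect groups}, Bull. London Math. Soc. 36 (2004).

\bibitem{Sch1} K. Schmidt, \emph{Asymptotically invariant sequences and an action of $SL(2,\Z)$ on the $2$-sphere}, Israel J. Math. 37 (1980).

\bibitem{Sch2} K. Schmidt, \emph{Amenability, Kazhdan's property T, strong ergodicity and invariant means for ergodic group-actions}, Ergodic Theory Dynam. Systems 1 (1981).

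\bibitem{Tsi} B. Tsirelson, \emph{Nonclassical stochastic flows and continuous products}, Probab. Surv. 1 (2004).

\bibitem{Zim1} R. J. Zimmer, \emph{Extensions of ergodic group actions}, Illinois J. Math. 20 (1976).

\bibitem{Zim2} R. J. Zimmer, \emph{Ergodic actions with generalized discrete spectrum}, Illinois J. Math. 20 (1976).

\end{thebibliography}

\end{document}
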